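\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{nt}[Theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Enl}{\overline{\mathcal{E}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[Half-sided translations of positive energy]{The type of a von Neumann algebra with half-sided translations of positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


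\begin{abstract}
We prove that a factor which is mapped properly into itself by one half of a unitary group with positive generator is of type $\III_1$. No invariant vector, state or weight is assumed. It follows that proper half-sided modular inclusions with respect to a weight, in the sense of Araki and Zsid\'o, occur in no other type of factor. We also obtain the type of wedge and light cone algebras in arbitrary representations of positive energy.
\end{abstract}

\maketitle

\section{Introduction}\label{SectIntroduction}

A half-sided translation of a von Neumann algebra $M\subseteq B(H)$ is a unitary group $U(a)=e^{iaP}$ with $P\geq 0$ and $U(a)MU(a)^\ast\subseteq M$ for $a\geq 0$. The standard examples come from quantum field theory, where $M$ is the algebra of a wedge or a light cone and $U$ translates in a lightlike or timelike direction. In the vacuum representation $U$ fixes a vector which is cyclic and separating for $M$, and this restricts the type of $M$. If the invariant vector is unique and the inclusions are proper, then $M$ is of type III by a theorem of Driessler \cite{Dri}, and of type $\III_1$ by a theorem of Longo \cite{Lon}. Borchers \cite{BorII} found that the modular group of the invariant vector dilates $U$. Conversely, Wiesbrock \cite{Wie} constructed $U$ from a half-sided modular inclusion and obtained the type $\III_1$ property in that setting, see also \cite{BorIII}.

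Araki and Zsid\'o \cite{AraZsi} extended Wiesbrock's construction from states to normal, semi-finite, faithful weights. The arguments for the type do not extend with it. They compute the modular spectrum of an invariant state, and a weight which is infinite on every non-zero projection of its centraliser provides no such state. The method of Fredenhagen \cite{Fre} needs a non-trivial scaling limit instead. This leaves the question whether a factor of type I, II or $\III_\lambda$, $0\leq\lambda<1$, can have a proper half-sided modular inclusion with respect to a weight, or more generally any proper half-sided translation. To our knowledge both questions have remained open. The semi-finite case is of current interest, since half-sided translations \cite{LeuLiu} and type II factors \cite{Wit}, \cite{CLPW} are both used to describe observables outside a horizon.

\vspace{0.3cm}

We answer these questions in the negative. Theorem \ref{ThmMain} states that if $M$ is a factor which is not of type $\III_1$, then every half-sided translation acts on $M$ by inner automorphisms. For a group which is known to normalise $M$, innerness is the Borchers-Arveson theorem \cite{BorI}, \cite{Arv}. The new point is that an inclusion for $a\geq 0$ suffices.

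The proof studies the infimum $\En(\omega)$ of the energies of all normal extensions to $B(H)$ of a positive normal functional $\omega$ on $M$. Such an infimum was introduced by Wall \cite{Wal}. In the presence of a vacuum it was identified with a derivative of relative entropy by Ceyhan and Faulkner \cite{CeyFau}, see also \cite{HolLon}. We use only its definition. The function $\En$ is subadditive, and we show that positivity of $P$ makes it additive on decompositions of $\omega$ which come from the centraliser of $\omega$. Outside type $\III_1$ there are enough of these to make the lower semi-continuous envelope of $\En$ additive. The envelope is then a positive operator affiliated with $M$, and this operator implements the translations.

The theorem also applies to quantum field theory without a vacuum, where light cone algebras appear in the study of infrared problems \cite{BucRob}. In any representation of positive energy, a factor associated with a wedge or a light cone is of type $\III_1$ or is normalised by all translations, see Corollary \ref{CorWedge}.

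\vspace{0.3cm}

Section \ref{SectNotation} collects the modular theory that we need. Section \ref{SectEnergy} contains the basic energy estimate and the properties of $\En$ which hold for every von Neumann algebra. The type enters in Section \ref{SectModular}, where we prove additivity and deduce the main theorem. Section \ref{SectApplications} treats algebras with a centre, half-sided modular inclusions, wedges and light cones. A lemma on ergodic flows, used for type $\III_0$, is proved in Appendix \ref{AppendixA}.

\section{Conventions and notation}\label{SectNotation}

Hilbert spaces are separable and inner products are linear in the first variable. A von Neumann algebra $M\subseteq B(H)$ contains the identity of $B(H)$, and $M_\ast^+$ is the cone of positive normal functionals with the norm topology. The facts from modular theory recalled below can be found in \cite[Chapters VIII, IX, XII]{TakII}.

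For $\xi\in H$ we put $\omega_\xi(x)=\langle x\xi,\xi\rangle$. If $A$ is a positive self-adjoint operator with domain $\Dom(A)$ and $\rho\in B(H)_\ast^+$, we put $\rho(A)=\sup_n\rho(\min(A,n))$. So $\omega_\xi(A)$ equals $\Vert A^{1/2}\xi\Vert^2$ for $\xi\in\Dom(A^{1/2})$ and $\infty$ otherwise. We use the convention $0\cdot\infty=0$.

The centraliser of $\omega\in M_\ast^+$ is the von Neumann algebra
\[
M_\omega=\{x\in M\mid \omega(xy)=\omega(yx)\text{ for all }y\in M\}.
\]
For $h\in M_\omega^+$ the functional $\omega_h=\omega(h\,\cdot\,)$ is positive. Let $s$ be the support of $\omega\neq0$ and let $N=sMs$. We identify $\psi\in N_\ast$ with the functional $\psi(s\,\cdot\,s)$ on $M$. The modular automorphism group $\sigma^\omega$ acts on $N$, with fixed point algebra $N_\omega\subseteq M_\omega$. If $k\in N_\omega$ is positive and invertible in $N$, then $\varphi=\omega_k$ is faithful on $N$ and
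\begin{equation}\label{EqnPerturbation}
\sigma_t^\varphi(x)=k^{it}\sigma_t^\omega(x)k^{-it},\qquad x\in N.
\end{equation}
We write $\Ex_k$ for the $\varphi$-preserving conditional expectation of $N$ onto $N_\varphi$. It is the $\sigma$-weak limit
\begin{equation}\label{EqnMean}
\Ex_k(x)=\lim_{L\to\infty}\frac1L\int_0^L\sigma_t^\varphi(x)\,dt.
\end{equation}

The crossed product $\widetilde N=N\rtimes_{\sigma^\omega}\R$ is generated by $N$ and a unitary group $e^{itQ}$ with $e^{itQ}xe^{-itQ}=\sigma_t^\omega(x)$. The dual action $\theta$ satisfies $\theta_r(Q)=Q-r$, and its fixed point algebra is $N$. Its restriction to the centre $Z(\widetilde N)$ is the flow of weights.

If $M$ is a factor which is not of type $\III_1$, then the same holds for $N$, and there are two cases. If $N$ is semi-finite or of type $\III_\lambda$ with $0<\lambda<1$, then $\sigma_T^\omega$ is inner for some $T>0$. If $N$ is of type $\III_0$, then its flow of weights is properly ergodic, that is, ergodic and not essentially transitive.

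Finally, we use Haagerup's description of the extended positive part \cite[Section 1]{Haa}. Let $m\colon M_\ast^+\to[0,\infty]$ be additive, positively homogeneous and lower semi-continuous, and suppose that $m(\omega_\xi|_M)<\infty$ for a dense set of $\xi\in H$. Then there is a positive self-adjoint operator $G$ affiliated with $M$ such that $m(\omega_\xi|_M)=\omega_\xi(G)$ for all $\xi\in H$.

\section{Energy of normal functionals}\label{SectEnergy}

This section shows that cutting a functional with a projection from its centraliser costs no energy. Nothing is assumed here about the type or the centre of the algebra.

\begin{nt}\label{NtStanding}
In Sections \ref{SectEnergy} and \ref{SectModular}, $M\subseteq B(H)$ is a von Neumann algebra and $P$ is a positive self-adjoint operator on $H$. We put $U(a)=e^{iaP}$ and $\alpha_a=\Ad U(a)$, and we assume that $\alpha_a(M)\subseteq M$ for all $a\geq0$.
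\end{nt}

\begin{Lemma}\label{LemSymmetry}
Let $\Omega\in\Dom(P^{1/2})$ and $\omega=\omega_\Omega|_M$. If $u\in M_\omega$ is a self-adjoint unitary, then $u\Omega\in\Dom(P^{1/2})$ and $\Vert P^{1/2}u\Omega\Vert\leq\Vert P^{1/2}\Omega\Vert$.
\end{Lemma}

\begin{proof}
For $\eta\in H$ let $\mu_\eta$ be the spectral measure of $P$ in $\eta$, which is carried by $[0,\infty)$. Put
\[
S_\eta(a)=\int\sin(ar)\,d\mu_\eta(r),\qquad
C_\eta(a)=\int(1-\cos(ar))\,d\mu_\eta(r),
\]
and let $m_w(\eta)=\int r^w\,d\mu_\eta(r)$, with $m_0(\eta)=\Vert\eta\Vert^2$. Write $\xi=u\Omega$.

Let $a\geq0$. Since $\alpha_a(u)$ is a self-adjoint element of $M$ and $u\in M_\omega$, the number $\omega(u\alpha_a(u))$ is real. With $D=U(-a)-1$ we have
\[
\begin{split}
\omega(u\alpha_a(u))&=\langle uU(-a)\Omega,U(-a)\xi\rangle\\
&=\Vert\xi\Vert^2+\langle D\Omega,\Omega\rangle+\langle\xi,D\xi\rangle+\langle uD\Omega,D\xi\rangle.
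\end{split}
\]
Taking imaginary parts and using $\Vert D\eta\Vert^2=2C_\eta(a)$ gives
\begin{equation}\label{EqnSine}
S_\xi(a)\leq S_\Omega(a)+2\sqrt{C_\Omega(a)C_\xi(a)},\qquad a\geq0.
\end{equation}
We integrate this inequality by means of the absolutely convergent integrals
\begin{equation}\label{EqnMellin}
\begin{split}
\int_0^\infty\frac{\sin(ar)}{a^{1+w}}\,da&=c_w\sin\Bigl(\frac{\pi w}2\Bigr)r^w,\\
\int_0^\infty\frac{1-\cos(ar)}{a^{1+w}}\,da&=c_w\cos\Bigl(\frac{\pi w}2\Bigr)r^w,
\end{split}
\end{equation}
where $r\geq0$, $0<w<1$ and $c_w=\Gamma(1-w)/w$.

We first show that $m_w(\xi)<\infty$ for all $0<w<1$. Suppose that $m_v(\xi)<\infty$ for some $v\in[0,1)$, which is true for $v=0$. The estimate $1-\cos x\leq2x^v$ for $x\geq0$ gives $C_\xi(a)\leq2m_v(\xi)a^v$. Similarly $C_\Omega(a)\leq2m_1(\Omega)a$ and $S_\Omega(a)\leq m_1(\Omega)a$. By \eqref{EqnSine} and the boundedness of $S_\xi$ there is a constant $K$ with
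\[
S_\xi(a)\leq K\min(1,a^{(1+v)/2}),\qquad a\geq0.
\]
Let $0<w<(1+v)/2$ and $f_n(a)=\min(n,a^{-1-w})$. This function is positive, decreasing and integrable, so $\int_0^\infty\sin(ar)f_n(a)\,da\geq0$ for $r\geq0$. Fatou's lemma, Fubini's theorem and \eqref{EqnMellin} yield
\[
\begin{split}
c_w\sin\Bigl(\frac{\pi w}2\Bigr)m_w(\xi)&\leq\liminf_n\int_0^\infty S_\xi(a)f_n(a)\,da\\
&\leq K\int_0^\infty\frac{\min(1,a^{(1+v)/2})}{a^{1+w}}\,da<\infty.
\end{split}
\]
Repeating this step reaches every $w<1$.

By \eqref{EqnSine} we have $S_\xi-C_\xi\leq S_\Omega+C_\Omega$ on $[0,\infty)$. Integrate against $a^{-1-w}da$. Fubini's theorem applies because the moments of order $w$ are finite, and we get
\[
\Bigl(\sin\frac{\pi w}2-\cos\frac{\pi w}2\Bigr)m_w(\xi)\leq
\Bigl(\sin\frac{\pi w}2+\cos\frac{\pi w}2\Bigr)m_w(\Omega).
\]
Let $w$ increase to $1$. Fatou's lemma on the left and dominated convergence on the right give $m_1(\xi)\leq m_1(\Omega)$.
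\end{proof}

For $\omega\in M_\ast^+$ we define the energy
\begin{equation}\label{EqnEnergy}
\En(\omega)=\inf\{\rho(P)\mid\rho\in B(H)_\ast^+,\ \rho|_M=\omega\}\in[0,\infty].
\end{equation}
Extensions can be added and multiplied by positive numbers, so $\En$ is subadditive and positively homogeneous.

\begin{Proposition}\label{PropCentraliser}
Let $\omega\in M_\ast^+$ with $\En(\omega)<\infty$. Then $h\mapsto\En(\omega_h)$ is finite and additive on $M_\omega^+$.
\end{Proposition}

\begin{proof}
Let $\rho\in B(H)_\ast^+$ extend $\omega$, with $\rho(P)<\infty$. Let $e\in M_\omega$ be a projection, $e^\perp=1-e$ and $u=e-e^\perp$. Represent $\rho$ by a vector in $H\otimes\ell^2$ and apply Lemma \ref{LemSymmetry} to $M\otimes1$ and $P\otimes1$. Since
\[
\rho(e\,\cdot\,e)+\rho(e^\perp\cdot\,e^\perp)=\tfrac12\rho+\tfrac12\rho(u\,\cdot\,u),
\]
the functional on the left takes a value at most $\rho(P)$ on $P$.

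Now let $h\in M_\omega$ with $0\leq h\leq1$, and let $e_r=1_{(r,1]}(h)$, so that $h=\int_0^1e_r\,dr$. The normal functionals
\[
\rho_1=\int_0^1\rho(e_r\,\cdot\,e_r)\,dr,\qquad\rho_2=\int_0^1\rho(e_r^\perp\cdot\,e_r^\perp)\,dr
\]
extend $\omega_h$ and $\omega_{1-h}$, and $\rho_1(P)+\rho_2(P)\leq\rho(P)$. Put $F(h)=\En(\omega_h)$. Taking the infimum over $\rho$ and using subadditivity, we find $F(h)+F(1-h)=F(1)$. By homogeneity $F$ is finite on $M_\omega^+$, and $F(h)+F(2-h)=2F(1)$ for $0\leq h\leq2$. For $0\leq h_1,h_2\leq1$ it follows that
\[
\begin{split}
F(h_1+h_2)&=2F(1)-F(2-h_1-h_2)\\
&\geq2F(1)-F(1-h_1)-F(1-h_2)=F(h_1)+F(h_2).
\end{split}
\]
The opposite inequality is subadditivity, and the general case follows by scaling.
\end{proof}

We also need the behaviour of $\En$ under inner automorphisms. Let $\mathcal A$ be the set of $x\in M$ for which the map $a\mapsto\alpha_a(x)$ from $\R$ to $B(H)$ is norm differentiable, and let $\delta(x)$ be its derivative at $0$. Taking the derivative from the right shows that $\delta(x)\in M$. So $\mathcal A$ is a unital $\ast$-algebra and $\delta\colon\mathcal A\to M$ is a closed derivation. Also $\alpha_a(\mathcal A)\subseteq\mathcal A$ for $a\geq0$.

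\begin{Lemma}\label{LemCovariance}
We have the following properties of $\mathcal A$.
\begin{enumerate}
\item $\mathcal A$ is $\sigma$-weakly dense in $M$ and is spanned by its unitaries.
\item For a unitary $u\in\mathcal A$, the element $c(u)=-iu^\ast\delta(u)$ of $M$ is self-adjoint, and
\begin{equation}\label{EqnCovariance}
\En(\omega(u^\ast\cdot\,u))=\En(\omega)+\omega(c(u)),\qquad\omega\in M_\ast^+.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
For $x\in M$ and $f\in C_c^\infty(0,\infty)$, the $\sigma$-weak integral $\int f(a)\alpha_a(x)\,da$ lies in $\mathcal A$. These elements approximate $x$ when $f$ runs through an approximate identity. If $x=x^\ast\in\mathcal A$ and $\Vert x\Vert<1$, the power series of $\sqrt{1-x^2}$ converges in the graph norm of $\delta$. So $x$ is the mean of the unitaries $x\pm i\sqrt{1-x^2}\in\mathcal A$. This proves (1).

For $x\in\mathcal A$ and $\xi\in\Dom(P)$, differentiating $U(a)x\xi=\alpha_a(x)U(a)\xi$ gives $x\xi\in\Dom(P)$ and $\delta(x)\xi=i(Px-xP)\xi$. Applying this to $u$ and $u^\ast$ yields $u^\ast Pu=P+c(u)$, with equality of domains. Hence $c(u)$ is self-adjoint, and the value of $\rho(u^\ast\cdot\,u)$ on $P$ is $\rho(P)+\rho(c(u))$ for all $\rho\in B(H)_\ast^+$. The map $\rho\mapsto\rho(u^\ast\cdot\,u)$ is a bijection from the extensions of $\omega$ onto those of $\omega(u^\ast\cdot\,u)$, which proves (2).
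\end{proof}

\section{Modular properties of the energy}\label{SectModular}

The aim of this section is Theorem \ref{ThmMain}. The main step is to approximate an arbitrary decomposition of a functional by decompositions on which $\En$ is additive. The centraliser of the functional itself may be too small for this purpose. We enlarge it by a bounded perturbation, which keeps the energy finite by Proposition \ref{PropCentraliser}.

\begin{nt}\label{NtDecomposition}
In Lemma \ref{LemExpectation} and Propositions \ref{PropInner} and \ref{PropTypeZero} we fix $\omega_1,\omega_2\in M_\ast^+$ such that $\omega=\omega_1+\omega_2$ is non-zero and $\En(\omega)<\infty$. We let $s$ be the support of $\omega$ and put $N=sMs$, so that $\omega_1,\omega_2\in N_\ast^+$. A pair $(\psi_1,\psi_2)$ in $N_\ast^+$ is called \emph{exact} if
\[
\psi_1+\psi_2=\omega\qquad\text{and}\qquad\En(\psi_1)+\En(\psi_2)=\En(\omega).
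\]
\end{nt}

\begin{Lemma}\label{LemExpectation}
If $k\in N_\omega$ is positive and invertible in $N$, then the pair $(\omega_1\circ\Ex_k,\omega_2\circ\Ex_k)$ is exact.
\end{Lemma}

\begin{proof}
Put $\varphi=\omega_k$. By Proposition \ref{PropCentraliser}, $\En(\varphi)<\infty$. By \eqref{EqnPerturbation} we have $k\in N_\varphi$. So $\omega=\varphi_{k^{-1}}$ satisfies $\omega\circ\Ex_k=\omega$ and $\omega\leq\Vert k^{-1}\Vert\varphi$. On $N_\varphi$ the functional $\varphi$ is a faithful finite trace, and a multiple of it dominates $\omega_i$. Hence there is a bounded $h_i\in N_\varphi^+$ with $\omega_i=\varphi(h_i\,\cdot\,)$ on $N_\varphi$. This gives $\omega_i\circ\Ex_k=\varphi_{h_i}$ and $\omega=\varphi_{h_1+h_2}$. Now apply Proposition \ref{PropCentraliser} to $\varphi$.
\end{proof}

We first treat the case that covers semi-finite factors and factors of type $\III_\lambda$ with $0<\lambda<1$. A matrix amplification allows us to replace the mean over a periodic modular group by a Fej\'er mean.

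\begin{Proposition}\label{PropInner}
Suppose that $\sigma_T^\omega$ is inner for some $T>0$. Then $(\omega_1,\omega_2)$ is a norm limit of exact pairs.
\end{Proposition}

\begin{proof}
A unitary of $N$ which implements $\sigma_T^\omega$ lies in $N_\omega$. Write it as $e^{-iTb}$ with $b\in N_\omega$ bounded and self-adjoint. Then $\gamma_t=\Ad e^{itb}\circ\sigma_t^\omega$ defines a one-parameter automorphism group of $N$ with $\gamma_T=\mathrm{id}$ and $\omega\circ\gamma_t=\omega$.

Fix $n\geq1$. The algebra $M_n(\C)\otimes M$ and the operator $1\otimes P$ satisfy the assumptions of Notation \ref{NtStanding}. Let $\En_n$ be the corresponding energy and $\tr$ the normalised trace on $M_n(\C)$. Tensoring extensions with $\tr$ shows that $\En_n(\tr\otimes\,\omega)\leq\En(\omega)$. Put
\[
d=\frac{2\pi}T\operatorname{diag}(0,1,\ldots,n-1),\qquad
v_t=n^{-1/2}e^{-itd}(1,\ldots,1)\in\C^n,
\]
and let $\chi_t$ be the vector state of $v_t$. For $t_j=jT/n$, $j=0,\ldots,n-1$, the vectors $v_{t_j}$ form an orthonormal basis. So the functionals
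\[
\Psi_i=\frac1n\sum_{j=0}^{n-1}\chi_{t_j}\otimes(\omega_i\circ\gamma_{t_j}),\qquad i=1,2,
\]
have sum $\tr\otimes\,\omega$. Let $k=e^d\otimes e^b$. The modular group of $(\tr\otimes\,\omega)_k$ is $\Ad e^{itd}\otimes\gamma_t$, which has period $T$. Since $\chi_t=\chi_0\circ\Ad e^{itd}$, we get
\[
\Psi_i\circ\Ex_k=\frac1T\int_0^T\chi_t\otimes(\omega_i\circ\gamma_t)\,dt.
\]
Lemma \ref{LemExpectation}, applied to the amplified algebra, gives
\begin{equation}\label{EqnAmplified}
\En_n(\Psi_1\circ\Ex_k)+\En_n(\Psi_2\circ\Ex_k)\leq\En(\omega).
\end{equation}

Let $q_j$ be the projection onto $\C v_{t_j}$. If $\rho$ is a positive normal extension of $\Psi\in(M_n(\C)\otimes M)_\ast^+$, then $\rho(q_j\otimes\,\cdot\,)$ extends $\Psi(q_j\otimes\,\cdot\,)$. The values of these $n$ functionals on $P$ add up to $\rho(1\otimes P)$. Therefore
\begin{equation}\label{EqnSlices}
\sum_{j=0}^{n-1}\En(\Psi(q_j\otimes\,\cdot\,))\leq\En_n(\Psi).
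\end{equation}
We have $\chi_t(q_j)=n^{-1}K_n(t-t_j)$, where
\[
K_n(t)=\frac1n\Bigl|\sum_{l=0}^{n-1}e^{2\pi ilt/T}\Bigr|^2
\]
is the Fej\'er kernel. So $(\Psi_i\circ\Ex_k)(q_j\otimes\,\cdot\,)=n^{-1}\omega_{i,j}$ with
\[
\omega_{i,j}=\frac1T\int_0^TK_n(t-t_j)\,\omega_i\circ\gamma_t\,dt.
\]
From \eqref{EqnAmplified} and \eqref{EqnSlices} we obtain
\[
\frac1n\sum_{j=0}^{n-1}\bigl(\En(\omega_{1,j})+\En(\omega_{2,j})\bigr)\leq\En(\omega)<\infty.
\]
Since $\omega_{1,j}+\omega_{2,j}=\omega$, each of the $n$ summands is at least $\En(\omega)$. So each of them equals $\En(\omega)$, and in particular $(\omega_{1,0},\omega_{2,0})$ is exact. The map $t\mapsto\omega_i\circ\gamma_t$ is norm continuous, so $\omega_{i,0}\to\omega_i$ as $n\to\infty$ by Fej\'er's theorem.
\end{proof}

The approximation of type $\III_0$ factors by semi-finite subalgebras goes back to Connes \cite{Con}, see also \cite{HaaSto}. We need a version in which the subalgebras are centralisers of bounded perturbations of the given functional, and we include a proof.

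\begin{Proposition}\label{PropTypeZero}
Suppose that $N$ is a factor of type $\III_0$. Then there are positive invertible $k_n\in N_\omega$ such that $\Vert\psi\circ\Ex_{k_n}-\psi\Vert\to0$ for all $\psi\in N_\ast$. In particular, $(\omega_1,\omega_2)$ is a norm limit of exact pairs.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{LemFlow} to the flow of weights, with $R=n+1$ and $\varepsilon=1/n$. We obtain bounded self-adjoint $y_n\in Z(\widetilde N)$ and projections $g_n\in Z(\widetilde N)$ such that $g_n\to1$ $\sigma$-strongly and
\begin{equation}\label{EqnLocalTime}
g_n\theta_r(y_n)=g_n(y_n-r),\qquad|r|\leq n+1.
\end{equation}
Choose an even continuous function $f\geq0$ with support in $[-1,1]$ and integral $1$, and define
\[
b_n=\int_\R\theta_r(f(Q)y_n)\,dr=\int_\R f(Q-r)\theta_r(y_n)\,dr.
\]
The integrand lies in the abelian von Neumann algebra generated by $Z(\widetilde N)$ and the unitaries $e^{itQ}$. Since $\int f(Q-r)\,dr=1$, the integral converges $\sigma$-weakly to a self-adjoint element of norm at most $\Vert y_n\Vert$. It is fixed by $\theta$ and commutes with $e^{itQ}$, so $b_n\in N_\omega$.

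Put $e_n=g_n1_{[-n,n]}(Q)$. Then $e_nf(Q-r)=0$ for $|r|>n+1$. By \eqref{EqnLocalTime} and the evenness of $f$,
\[
e_nb_n=\int_\R e_nf(Q-r)(y_n-r)\,dr=e_n(y_n-Q).
\]
All these operators commute, so $e_ne^{itb_n}e^{itQ}=e_ne^{ity_n}$. Let $k_n=e^{b_n}$ and $\varphi_n=\omega_{k_n}$. As $y_n$ is central, \eqref{EqnPerturbation} gives
\[
e_n\sigma_t^{\varphi_n}(x)e_n=e_ne^{ity_n}xe^{-ity_n}e_n=e_nxe_n,\qquad x\in N,\ t\in\R.
\]
Hence $e_n(\Ex_{k_n}(x)-x)e_n=0$ by \eqref{EqnMean}. If $\widetilde\psi\in\widetilde N_\ast$ extends $\psi\in N_\ast$, it follows that
\[
\Vert\psi\circ\Ex_{k_n}-\psi\Vert\leq2\Vert\widetilde\psi-\widetilde\psi(e_n\,\cdot\,e_n)\Vert.
\]
This tends to $0$, because $e_n\to1$ $\sigma$-strongly. The last assertion follows from Lemma \ref{LemExpectation}.
\end{proof}

To pass to the limit we use the lower semi-continuous envelope
\[
\Enl(\omega)=\sup_{\varepsilon>0}\ \inf\{\En(\psi)\mid\psi\in M_\ast^+,\ \Vert\psi-\omega\Vert<\varepsilon\}.
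\]
It satisfies $\Enl\leq\En$ and is again subadditive and positively homogeneous. It also satisfies \eqref{EqnCovariance}, since $\omega\mapsto\omega(u^\ast\cdot\,u)$ is a homeomorphism of $M_\ast^+$ and $\omega\mapsto\omega(c(u))$ is continuous.

\begin{Theorem}\label{ThmAdditive}
If $M$ is a factor which is not of type $\III_1$, then $\Enl$ is additive on $M_\ast^+$.
\end{Theorem}

\begin{proof}
Whenever $\omega_1+\omega_2$ is non-zero and has finite energy, one of Propositions \ref{PropInner} and \ref{PropTypeZero} applies. Hence
\begin{equation}\label{EqnSuperadditive}
\Enl(\omega_1)+\Enl(\omega_2)\leq\En(\omega_1+\omega_2),\qquad\omega_1,\omega_2\in M_\ast^+.
\end{equation}
Let $\omega=\omega_1+\omega_2$ and choose $\psi_n\to\omega$ in $M_\ast^+$ with $\En(\psi_n)\to\Enl(\omega)$. In the standard form of $M$, let $\zeta$ and $\zeta_n$ be the vectors of the positive cone which represent $\omega$ and $\psi_n$. Then $\Vert\zeta_n-\zeta\Vert^2\leq\Vert\psi_n-\omega\Vert$. Since $\omega_1\leq\omega$, there are positive $a_1,a_2$ in the commutant of this representation with $a_1+a_2=1$ and $\omega_i(x)=\langle xa_i\zeta,\zeta\rangle$. The positive functionals $\psi_{n,i}(x)=\langle xa_i\zeta_n,\zeta_n\rangle$ satisfy $\psi_{n,1}+\psi_{n,2}=\psi_n$ and $\psi_{n,i}\to\omega_i$. By lower semi-continuity and \eqref{EqnSuperadditive},
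\[
\Enl(\omega_1)+\Enl(\omega_2)\leq\liminf_n\bigl(\Enl(\psi_{n,1})+\Enl(\psi_{n,2})\bigr)\leq\Enl(\omega).
\]
The opposite inequality is subadditivity.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{ThmMain}
Let $M\subseteq B(H)$ be a factor and let $P$ be a positive self-adjoint operator on $H$ such that $e^{iaP}Me^{-iaP}\subseteq M$ for all $a\geq0$. If $M$ is not of type $\III_1$, then there is a positive self-adjoint operator $G$ affiliated with $M$ such that
\[
e^{iaP}xe^{-iaP}=e^{iaG}xe^{-iaG},\qquad x\in M,\ a\in\R.
\]
In particular, if $e^{iaP}Me^{-iaP}\neq M$ for some $a>0$, then $M$ is of type $\III_1$.
\end{Theorem}

\begin{proof}
Assume that $M$ is not of type $\III_1$. By Theorem \ref{ThmAdditive}, $\Enl$ is additive. It is also positively homogeneous and lower semi-continuous, and $\Enl(\omega_\xi|_M)\leq\omega_\xi(P)<\infty$ for $\xi\in\Dom(P^{1/2})$. So there is a positive self-adjoint $G$ affiliated with $M$ with $\Enl(\omega_\xi|_M)=\omega_\xi(G)$ for all $\xi\in H$.

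For a unitary $u\in\mathcal A$, equation \eqref{EqnCovariance} for $\Enl$ reads
\[
\omega_{u\xi}(G)=\omega_\xi(G)+\langle c(u)\xi,\xi\rangle,\qquad\xi\in H.
\]
So the self-adjoint operators $u^\ast Gu$ and $G+c(u)$ have the same closed form and are equal. Thus $u\Dom(G)=\Dom(G)$ and $i(Gu-uG)=\delta(u)$ on $\Dom(G)$. As $\mathcal A$ is spanned by its unitaries, every $y\in\mathcal A$ maps $\Dom(G)$ into itself and satisfies $i(Gy-yG)=\delta(y)$ there.

Let $x\in\mathcal A$ and $\xi,\eta\in\Dom(G)$. For $a\geq0$ put $y=\alpha_a(x)\in\mathcal A$, $\xi_a=e^{iaG}\xi$ and $\eta_a=e^{iaG}\eta$. Then
\[
\frac d{da}\langle\alpha_a(x)\xi_a,\eta_a\rangle=\langle(\delta(y)+iyG-iGy)\xi_a,\eta_a\rangle=0.
\]
Hence $\alpha_a(x)=e^{iaG}xe^{-iaG}$ for $a\geq0$. By $\sigma$-weak density this holds for all $x\in M$. Since $e^{iaG}\in M$, we get $\alpha_a(M)=M$, and taking inverses gives the formula for $a<0$.
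\end{proof}

\begin{Remark}\label{RmkSemibounded}
The last assertion of Theorem \ref{ThmMain} holds whenever $P$ is bounded from below or from above. Indeed, adding a constant to $P$ does not change $\alpha$. Passing to the conjugate Hilbert space reverses the sign of the generator and preserves the type of $M$.
\end{Remark}

\begin{Remark}
Semi-boundedness cannot be omitted. Write the symmetric Fock space over $L^2(\R)$ as the tensor product $\mathcal F_-\otimes\mathcal F_+$ of the Fock spaces over the two half-lines. The second quantised shift to the right maps $1\otimes B(\mathcal F_+)$ properly into itself. Tensoring with a factor on which the shift acts trivially gives examples of every infinite type.
\end{Remark}

\section{Applications}\label{SectApplications}

We first remove the assumption that $M$ is a factor. For direct integrals we refer to \cite[Part II]{Dix}.

\begin{Theorem}\label{ThmCentre}
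Let $U(a)=e^{iaP}$ be a half-sided translation of a von Neumann algebra $M$, with central decomposition $M=\int_X^\oplus M_x\,d\mu(x)$. Then $U$ commutes with the centre of $M$ and decomposes into half-sided translations $U_x$ of the factors $M_x$. For almost every $x$, the factor $M_x$ is of type $\III_1$ or is normalised by $U_x$. In particular, if $M$ is semi-finite, then $U(a)MU(a)^\ast=M$ for all $a\in\R$.
\end{Theorem}

\begin{proof}
A central self-adjoint unitary $u$ belongs to every centraliser. Lemma \ref{LemSymmetry}, applied to $\xi$ and to $u\xi$, gives $\omega_{u\xi}(P)=\omega_\xi(P)$ for all $\xi\in H$. So $uPu=P$. Hence $(1+P)^{-1}$ commutes with the centre and is decomposable, and $P=\int_X^\oplus P_x\,d\mu(x)$ with $P_x$ positive and self-adjoint. Put $U_x(a)=e^{iaP_x}$. Outside a null set, $U_x(a)M_xU_x(a)^\ast\subseteq M_x$ for all rational $a\geq0$, and then for all $a\geq0$ by strong continuity. Now apply Theorem \ref{ThmMain} to $M_x$. If $M$ is semi-finite, then so is almost every $M_x$, which gives the last statement.
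\end{proof}

Next we turn to half-sided modular inclusions. Let $M$ be a von Neumann algebra with separable predual and let $\varphi$ be a normal, semi-finite, faithful weight on $M$ with GNS-map $\Lambda$ into $H_\varphi$. Following \cite{AraZsi}, a von Neumann subalgebra $M_1\subseteq M$ is half-sided modular with respect to $\varphi$ if
\begin{enumerate}
\item the restriction of $\varphi$ to $M_1$ is semi-finite;
\item the vectors $\Lambda(x)$ with $x\in M_1$ and $\varphi(x^\ast x)<\infty$ are dense in $H_\varphi$;
\item $\sigma_t^\varphi(M_1)\subseteq M_1$ for all $t\leq0$.
\end{enumerate}
The structure theorem of Araki and Zsid\'o \cite[Section 2]{AraZsi} provides in this situation a half-sided translation $U$ of $M$ on $H_\varphi$ with $M_1=U(1)MU(1)^\ast$. Theorems \ref{ThmMain} and \ref{ThmCentre} therefore give the following extension of Wiesbrock's theorem to all weights.

\begin{Corollary}\label{CorWeights}
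Let $M_1\subsetneq M$ be half-sided modular with respect to a normal, semi-finite, faithful weight. Then $M$ is not semi-finite. If $M$ is a factor, then $M$ and $M_1$ are factors of type $\III_1$.
\end{Corollary}

Finally, consider Minkowski space $\R^{1+n}$, $n\geq1$, with the closed forward light cone and the closed right wedge
\[
V=\{x\mid x_0\geq(x_1^2+\cdots+x_n^2)^{1/2}\},\qquad W=\{x\mid x_1\geq|x_0|\}.
\]
In a translation covariant representation of a net of observables, the algebra of a light cone or a wedge is mapped into itself by the translations in $V$ or $W$, respectively. This and the spectrum condition are all that we use.

\begin{Corollary}\label{CorWedge}
Let $U$ be a strongly continuous unitary representation of $\R^{1+n}$ on $H$ with spectrum in $V$. Let $C$ be $V$ or $W$, and let $M\subseteq B(H)$ be a factor with $U(x)MU(x)^\ast\subseteq M$ for all $x\in C$. Then $M$ is of type $\III_1$, or $U(x)MU(x)^\ast=M$ for all $x\in\R^{1+n}$.
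\end{Corollary}

\begin{proof}
Suppose that $M$ is not of type $\III_1$, and let $S$ be the group of all $x$ for which $U(x)$ normalises $M$. For $v\in C\cap(V\cup-V)$, the generator of $a\mapsto U(av)$ is positive or negative. So $\R v\subseteq S$ by Theorem \ref{ThmMain} and Remark \ref{RmkSemibounded}. If $C=V$, these lines span $\R^{1+n}$. If $C=W$, they include the lines through $(\pm1,1,0,\ldots,0)$. In that case $S$ also contains $W\cap-W=\{x\mid x_0=x_1=0\}$, so again $S=\R^{1+n}$.
\end{proof}

\appendix

\section{Appendix}\label{AppendixA}

The following form of the Rokhlin lemma is used in Proposition \ref{PropTypeZero}, with $\theta_r(y)=y\circ F_{-r}$. It rests on the representation theorem of Krengel \cite{Kre} and Kubo \cite{Kub}, see also \cite[Section XII.3]{TakII}. By that theorem, a properly ergodic non-singular flow on a standard measure space is isomorphic to a flow built under a positive ceiling function over an ergodic non-singular automorphism of a non-atomic standard measure space.

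\begin{Lemma}\label{LemFlow}
Let $(F_r)_{r\in\R}$ be a properly ergodic non-singular flow on a standard probability space $(X,\mu)$, and let $R,\varepsilon>0$. There are a bounded measurable function $y\colon X\to\R$ and a measurable set $Y\subseteq X$ with $\mu(Y)>1-\varepsilon$ such that
\[
y(F_{-r}x)=y(x)-r,\qquad x\in Y,\ |r|\leq R.
\]
\end{Lemma}

\begin{proof}
Choose $L>2R$ with $4R/L<\varepsilon$. Represent the flow under a ceiling function over an automorphism $S$. Being ergodic on a non-atomic space, $S$ is conservative and aperiodic. Inducing on a subset of positive measure, we may assume that the ceiling is at least some $r_0>0$. Choose $m\geq L/r_0$ and a set $B$ of positive measure with $B,SB,\ldots,S^mB$ disjoint. Inducing on $B$, we may assume that the ceiling is at least $L$.

Let $y_0(x)\geq0$ be the height of $x$ above the base. Let $Y_0$ be the set of $x$ for which $\{F_rx\mid|r|\leq R\}$ does not meet the base. The required identity holds for $y_0$ on $Y_0$. An orbit meets the base at most twice during the time interval $[-R,L+R]$. So for every $x$ the set of $t\in[0,L]$ with $F_tx\notin Y_0$ has Lebesgue measure at most $4R$. By Fubini's theorem there is a $t$ with
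\[
\mu(F_{-t}Y_0)\geq1-4R/L>1-\varepsilon.
\]
The identity holds for $y_1=y_0\circ F_t$ on $F_{-t}Y_0$. For $K$ large enough, $y=\min(y_1,K)$ and $Y=F_{-t}Y_0\cap\{y_1\leq K-R\}$ have all the stated properties.
\end{proof}

\end{document}
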